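\documentclass[reqno]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[normalem]{ulem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\sfX}{\mathsf X}
\newcommand{\sfY}{\mathsf Y}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ff}{\boldsymbol f}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\ii}{\boldsymbol i}
\newcommand{\dd}{\,\mathrm d}
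\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The critical H\"older exponent for continuous transport representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A continuous transformation $F$ of probability measures which does not split atoms can be written as $F(\mu)=\ff(\cdot,\mu)_\sharp\mu$. Lavenant and Savar\'e proved that $\ff(\cdot,\mu)$ can be chosen to depend continuously on $\mu$ if $F$ is Lipschitz for the Wasserstein distance $W_p$, and that continuity of $F$ is not enough. We show that H\"older continuity suffices in finite dimension, and we find the critical exponent for every dimension $d$ and every $p\in[1,\infty)$: it is
\[
\max\Big\{\frac{d}{d+1},\ \frac{d(p+1)}{p(2d+1)}\Big\}.
\]
Above this exponent a continuous representative always exists, and below it there are counterexamples. For $p\ge 1+1/d$, in particular for $p=2$, there is also a counterexample at the critical exponent. As a consequence, approximation by transformers extends from Lipschitz maps to the whole supercritical range.
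\end{abstract}

\section{Introduction}

Let $\sfX,\sfY$ be complete separable metric spaces and let $p\in[1,\infty)$. A \emph{transport representative} of a map $F:\cP_p(\sfX)\to\cP_p(\sfY)$ is a family of Borel maps $\ff(\cdot,\mu):\sfX\to\sfY$ with
\[
F(\mu)=\ff(\cdot,\mu)_\sharp\mu\qquad\text{for all }\mu\in\cP_p(\sfX).
\]
Following \cite[Definition 5.1]{LS}, we call it \emph{continuous} if
\[
\mu\longmapsto(\ii\times\ff(\cdot,\mu))_\sharp\mu\quad\text{is continuous from }\cP_p(\sfX)\text{ to }\cP_p(\sfX\times\sfY),
\]
where $\ii$ is the identity. This is continuity for the $\mathrm{TL}_p$ distance of \cite{GTS}.

An \emph{empirical measure} is a finitely supported probability measure with rational weights. We say that $F$ is \emph{non-splitting} if $F(\mu)$ is a push-forward of $\mu$ whenever $\mu$ is empirical. This is clearly necessary for a representative to exist. The subject of this article is the regularity which a non-splitting map must have in order to guarantee a continuous representative.

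\subsection{Motivations}

\paragraph{Between continuous and Lipschitz transformations}
Lavenant and Savar\'e proved that every continuous non-splitting map has a Borel representative \cite[Theorem 1.3]{LS}. If $\sfX$ is a length space and $F$ is Lipschitz, they obtained a continuous one \cite[Theorems 1.4 and 5.9]{LS}. They also constructed a continuous non-splitting map on $\cP_p([0,1])$ with no continuous representative \cite[Example 5.7]{LS}. Earlier, Furuya, de Hoop and Lassas \cite{FdHL} had characterized the maps with a jointly continuous representative through a generalized derivative, and had shown that continuity of $F$ does not imply this property. To our knowledge, no modulus of continuity weaker than the Lipschitz one was known to be sufficient.

\paragraph{Transformers and Lagrangian representations}
A transformer acts on the distribution of its tokens through a jointly continuous map $\ff(x,\mu)$, and on compact domains all such maps are uniform limits of transformers \cite{FdHP}. This leads to the approximation of Lipschitz non-splitting maps \cite[Theorem 1.5]{LS}. Furuya, Nelsen and Cole \cite{FNC} approximate arbitrary continuous maps, but on families of inputs which contain no atomic measure. A continuous representative also amounts to a continuous lift of $F$ to random variables which commutes with measure-preserving isomorphisms \cite[Theorem 6.2]{LS}.

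\subsection{A snapshot of the results}

For $\alpha\in(0,1]$, we say that $F$ is \emph{$\alpha$-H\"older} if there is $L$ such that
\[
W_p(F(\mu),F(\mu'))\le L\,W_p(\mu,\mu')^\alpha\qquad\text{whenever }W_p(\mu,\mu')\le1 .
\]
We set
\[
\alpha_*(d,p)=\max\Big\{\frac{d}{d+1},\frac{d(p+1)}{p(2d+1)}\Big\}<1 .
\]
The maximum equals $d/(d+1)$ exactly when $p\ge1+1/d$.

\begin{theorem}\label{thm:main}
Let $\sfX\subseteq\R^d$ be closed and convex with nonempty interior, and let $p\in[1,\infty)$.
\begin{enumerate}
\item If $\alpha>\alpha_*(d,p)$, then for any $\sfY$, every $\alpha$-H\"older non-splitting map $F:\cP_p(\sfX)\to\cP_p(\sfY)$ has a continuous transport representative.
\item If $\alpha<\alpha_*(d,p)$, or if $\alpha=d/(d+1)$, there is an $\alpha$-H\"older non-splitting map $F:\cP_p(\sfX)\to\cP_p([0,1])$ which has no continuous transport representative.
\end{enumerate}
\end{theorem}

Thus for $p\ge1+1/d$ the condition $\alpha>d/(d+1)$ is necessary and sufficient. The only case which we do not decide is the endpoint $\alpha=\alpha_*(d,p)$ for $p<1+1/d$.

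The positive part holds in a metric setting. We say that $\sfX$ has \emph{dimension at most $d$} if for each bounded set $K$ there is $C_K$ such that, for $0<r\le R$, any $r$-separated subset of $K$ of diameter at most $R$ has at most $C_K(R/r)^d$ points. Subsets of $\R^d$ and complete $d$-dimensional Riemannian manifolds are examples.

\begin{theorem}\label{thm:positive}
Let $\sfX$ be a length space of dimension at most $d$, and let $\alpha>\alpha_*(d,p)$. Every $\alpha$-H\"older non-splitting map $F:\cP_p(\sfX)\to\cP_p(\sfY)$ has a continuous transport representative.
\end{theorem}

This representative is unique and has a jointly Borel version, by \cite[Theorem 5.6 and Remark 5.2]{LS}. Two features of the Lipschitz theorem are absent from Theorem~\ref{thm:positive}, and neither can be kept. First, that theorem needs no bound on the dimension. On an infinite-dimensional Banach space, no exponent $\alpha<1$ is sufficient (Remark~\ref{rmk:infinite}). Second, it also gives pointwise continuity of $\ff$ on the set $\{(x,\mu):x\in\supp\mu\}$. This fails for every concave modulus weaker than the Lipschitz one, already on $[0,1]$ (Example~\ref{ex:pointwise}). Pointwise continuity is however not needed for approximation.

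\begin{corollary}\label{cor:approx}
In the setting of Theorem~\ref{thm:positive}, let $\sfY=\R^k$ and $\eps>0$. There is a jointly continuous map $\bg:\sfX\times\cP_p(\sfX)\to\R^k$ such that $W_p(\bg(\cdot,\mu)_\sharp\mu,F(\mu))\le\eps$ for all $\mu$. If $\sfX\subset\R^d$ is compact and convex, $\bg$ can be taken to be a deep transformer.
\end{corollary}

The value of $\alpha_*$ has a simple informal explanation. At resolution $r$, a measure in dimension $d$ consists of $N=r^{-d}$ particles. Suppose that their images lie on a line with spacing $1/N$. The images can be rearranged at a macroscopic scale, while their distribution hardly moves, by exchanging neighbours. This takes either $N$ rounds of simultaneous exchanges, each of size $1/N$ in $W_p$, or $N^2$ single exchanges, each of size $N^{-1-1/p}$. For an $\alpha$-H\"older map, the input must then travel a distance $N^{1-1/\alpha}$ or $N^{2-(1+1/p)/\alpha}$. One of these is smaller than $r$ exactly when $\alpha<\alpha_*$.

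\subsection{Organization of the article}

Section~\ref{sec:prelim} reduces the existence of a continuous representative to an estimate on discrete measures. Section~\ref{sec:curves} bounds the displacement of the particles along a H\"older curve of atomic measures on the line. Theorem~\ref{thm:positive}, hence Theorem~\ref{thm:main}(1), and Corollary~\ref{cor:approx} are proved in Section~\ref{sec:positive}. Section~\ref{sec:negative} contains the counterexamples and does not use Sections~\ref{sec:curves} and~\ref{sec:positive}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic facts}

The letters $C,c$ denote positive constants which may change from line to line. If $g:\sfX\to\R$ is $\alpha$-H\"older with constant $C$, then
\[
W_p(g_\sharp\mu,g_\sharp\mu')\le CW_p(\mu,\mu')^\alpha .
\]
We also have $W_p(g_\sharp\mu,g'_\sharp\mu)\le\|g-g'\|_{L^p(\mu)}$ for any $g,g'$.

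On $\R$, the distance $W_p$ is the $L^p(0,1)$ distance between quantile functions. If $\nu,\nu'$ are the laws of two real random variables which differ by at most $t$, then their quantile functions differ by at most $t$, and so
\begin{equation}\label{eq:interp}
W_p(\nu,\nu')^p\le t^{p-1}W_1(\nu,\nu').
\end{equation}

The set of couplings of $\mu$ and $\nu$ is denoted by $\Gamma(\mu,\nu)$. We use the following fact \cite[Lemma 2.3]{LS}. If $\mu_n\to\mu$ and $\nu_n\to\nu$ in $W_p$, then every sequence $\gamma_n\in\Gamma(\mu_n,\nu_n)$ has a subsequence converging in $W_p$ to an element of $\Gamma(\mu,\nu)$, and every element of $\Gamma(\mu,\nu)$ is the limit of such a sequence.

\subsection{Generic measures and a criterion for continuity}

A probability vector $\ba=(a_1,\dots,a_m)$ is \emph{generic} if its $2^m$ subset sums are distinct. Such weights are used in \cite{FdHL} and \cite{LS}. For $\xx,\xx'\in\sfX^m$ we write
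\[
\mu_{\xx}=\sum_ia_i\delta_{x_i},\qquad
\sfd_{\ba}(\xx,\xx')=\Big(\sum_ia_i\sfd(x_i,x_i')^p\Big)^{1/p}.
\]
Let $\cE$ be the set of all measures $\mu_{\xx}$ with $\ba$ generic and rational. We recall three facts from \cite[Section 4]{LS}. Generic rational vectors are dense in the simplex. The set $\cE$ is dense in $\cP_p(\sfX)$. For generic $\ba$, the map $\xx\mapsto\mu_{\xx}$ is a homeomorphism onto its image.

Let $F$ be continuous and non-splitting. By the last fact, applied in $\sfY$, for $\mu\in\cE$ there is exactly one map $f_\mu$ on $\supp\mu$ which pushes $\mu$ to $F(\mu)$. Moreover, for fixed generic rational $\ba$, the maps
\[
\Phi_i:\sfX^m\to\sfY,\qquad\Phi_i(\xx)=f_{\mu_{\xx}}(x_i),
\]
are continuous. Note that $\Phi_i(\xx)=\Phi_j(\xx)$ if $x_i=x_j$. For $\phi:\sfY\to[0,1]$ and $I\subseteq\{1,\dots,m\}$, we define the pseudodistance
\[
D_I(\xx,\xx')=\sum_{i\in I}a_i\,\big|\phi(\Phi_i(\xx))-\phi(\Phi_i(\xx'))\big| .
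\]
The next lemma adapts the extension argument of \cite[Section 5.3]{LS}.

\begin{lemma}\label{lm:criterion}
Let $F$ be continuous and non-splitting. Assume that for each open ball $K\subseteq\sfX$ and each $1$-Lipschitz $\phi:\sfY\to[0,1]$ there are $C,\theta>0$ such that
\begin{equation}\label{eq:criterion}
D_{\{i\,:\,x_i,x_i'\in K\}}(\xx,\xx')\le C\,\sfd_{\ba}(\xx,\xx')^\theta
\end{equation}
for all $m$, all generic rational $\ba$ and all $\xx,\xx'\in\sfX^m$. Then $F$ has a continuous transport representative.
\end{lemma}

\begin{proof}
\uline{Arbitrary couplings.} We claim that for $\mu,\mu'\in\cE$ and $\eta\in\Gamma(\mu,\mu')$,
\begin{equation}\label{eq:couplings}
\int_{K\times K}|\phi(f_\mu(x))-\phi(f_{\mu'}(x'))|\dd\eta\le C\|\sfd(x,x')\|_{L^p(\eta)}^\theta .
\end{equation}
Write $\eta=\sum_ib_i\delta_{(x_i,x_i')}$ with $b_i>0$, and take generic rational vectors $\ba^k$ converging to $(b_i)_i$. Let $y_i^k=\Phi_i(\xx)$, computed with the weights $\ba^k$. The measures $\sum_ia_i^k\delta_{y_i^k}$ converge to $F(\mu)$, so by tightness each sequence $(y_i^k)_k$ is relatively compact. Any limit point defines a map $x_i\mapsto y_i$ which pushes $\mu$ to $F(\mu)$. Hence $y_i^k\to f_\mu(x_i)$. The same holds for $\xx'$, and \eqref{eq:couplings} follows from \eqref{eq:criterion}.

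\uline{Passing to the closure.} Let $\cG$ be the closure in $\cP_p(\sfX\times\sfY)$ of the set of plans $\gamma_\mu=(\ii\times f_\mu)_\sharp\mu$, $\mu\in\cE$. By density and compactness, every $\mu\in\cP_p(\sfX)$ is the first marginal of some element of $\cG$. The second marginal of such an element is $F(\mu)$.

Let $\gamma,\gamma'\in\cG$ have the same first marginal $\mu$, with disintegrations $\gamma_x,\gamma'_x$, and put
\[
\sigma=\int\delta_x\otimes\gamma_x\otimes\delta_x\otimes\gamma'_x\dd\mu(x)\in\Gamma(\gamma,\gamma').
\]
Choose $\mu_n,\mu_n'\in\cE$ with $\gamma_{\mu_n}\to\gamma$ and $\gamma_{\mu'_n}\to\gamma'$, and then $\sigma_n\in\Gamma(\gamma_{\mu_n},\gamma_{\mu_n'})$ with $\sigma_n\to\sigma$. We have $\|\sfd(x,x')\|_{L^p(\sigma_n)}\to0$. Since $K$ is open, \eqref{eq:couplings} and lower semicontinuity give
\[
\int 1_K(x)1_K(x')|\phi(y)-\phi(y')|\dd\sigma=0 .
\]
Taking countably many balls and functions, we find $y=y'$ $\sigma$-a.e. So for $\mu$-a.e.\ $x$, the measures $\gamma_x$ and $\gamma_x'$ are the same Dirac mass.

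Thus $\cG$ contains exactly one plan over each $\mu$, and this plan is induced by a map. It depends continuously on $\mu$, because $\cG$ is closed and the plans over a convergent sequence form a relatively compact set.
\end{proof}

\section{Particles along H\"older curves of measures}\label{sec:curves}

In the Lipschitz case, \cite{LS} moves the atoms of a generic measure along curves and uses that $\xx\mapsto\mu_{\xx}$ preserves lengths. H\"older bounds are not preserved in this way, and here we quantify the loss. The question is related to selections of multiple-valued functions \cite{DGT} and to lifts of fractional Sobolev curves of measures \cite{Abedi}. Those works construct one regular lift, whereas we have to estimate a given one.

In this section $\alpha\in(0,1]$, constants depend only on $\alpha$ and $p$, and
\[
\zeta=\max\{1-\alpha,\ 1+1/p-2\alpha\}.
\]
A direct computation shows that
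\begin{equation}\label{eq:zeta}
\alpha>\alpha_*(d,p)\quad\Longleftrightarrow\quad\alpha>d\zeta .
\end{equation}
For an interval $J=[s,t]$ we write $z(J)=z(t)-z(s)$.

The first lemma removes repeated crossings. Its proof is the deletion argument for words in a reflection group \cite[Chapter 1]{Humphreys}.

\begin{lemma}\label{lm:uncross}
Let $z_1,\dots,z_n$ and $y_1,\dots,y_m$, with $m\le n$, be continuous real functions on $[0,1]$. Assume that for each $t$ there is a permutation $\sigma$ of $\{1,\dots,n\}$ with $y_i(t)=z_{\sigma(i)}(t)$ for all $i\le m$. Then there is a family $\cS$ of at most $n^2$ pairs $(k,J)$, where $J\subseteq[0,1]$ is an interval, such that the intervals paired with the same $k$ have disjoint interiors and
\[
\sum_{i\le m}|y_i(1)-y_i(0)|\le\sum_{(k,J)\in\cS}|z_k(J)| .
\]
\end{lemma}

\begin{proof}
An \emph{itinerary} consists of times $0=t_0\le\dots\le t_{M+1}=1$ and permutations $\sigma_0,\dots,\sigma_M$ such that:
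\begin{itemize}
\item $y_i(0)=z_{\sigma_0(i)}(0)$ and $y_i(1)=z_{\sigma_M(i)}(1)$ for $i\le m$;
\item for $1\le l\le M$, we have $\sigma_l=\tau_l\sigma_{l-1}$, where $\tau_l$ transposes two indices $k,k'$ with $z_k(t_l)=z_{k'}(t_l)$.
\end{itemize}

\uline{An itinerary exists.} The closed sets $E_\sigma=\{t:y_i(t)=z_{\sigma(i)}(t)\text{ for }i\le m\}$ cover $[0,1]$. Start with a $\sigma$ such that $0\in E_\sigma$, and let $t=\max E_\sigma$. If $t<1$, some $E_{\sigma'}$ contains a sequence decreasing strictly to $t$. It then contains $t$ and has a larger maximum. We may change $\sigma'$ on the labels $i>m$ so that $z_{\sigma'(i)}(t)=z_{\sigma(i)}(t)$ for all $i\le n$. Then $\sigma'\sigma^{-1}$ is a product of transpositions which are allowed at time $t$. Repeating this, we reach $t=1$ after finitely many steps.

\uline{Deletion.} Take an itinerary with $M$ minimal, and write $\sigma_l=\sigma_{l-1}\rho_l$, where $\rho_l$ transposes two labels. Suppose that $\rho_l=\rho_{l'}=\rho$ with $l<l'$. Replace $\sigma_j$ by $\sigma_j\rho$ for $l\le j<l'$. The steps $l$ and $l'$ become trivial, and the relations $\sigma_j=\tau_j\sigma_{j-1}$ are preserved at all other steps. This contradicts minimality. Hence each label is involved in at most $n-1$ steps.

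For $i\le m$, the function equal to $z_{\sigma_l(i)}$ on $[t_l,t_{l+1}]$ is continuous, joins $y_i(0)$ to $y_i(1)$, and changes index at most $n-1$ times. We let $\cS$ collect the resulting pieces, at most $n$ for each $i$. Different labels use different indices on each $(t_l,t_{l+1})$, which gives the disjointness.
\end{proof}

\begin{lemma}\label{lm:equal}
In the setting of Lemma~\ref{lm:uncross}, assume that $\frac1n\sum_k|z_k(J)|^p\le H^p|J|^{\alpha p}$ for all intervals $J$. Then
\[
\frac1n\sum_{i\le m}|y_i(1)-y_i(0)|\le CHn^\zeta\log(2n).
\]
\end{lemma}

\begin{proof}
Let $2^{j_0}\le n<2^{j_0+1}$. For $(k,J)\in\cS$, consider the dyadic intervals $J'\subseteq J$ of length at most $2^{-j_0}$ which are maximal with these properties. There are at most two of each length $2^{-j}$ with $j>j_0$. By continuity, $|z_k(J)|\le\sum_{J'}|z_k(J')|$.

Let $\cS_j$ be the family of all the resulting pairs $(k,J')$ with $|J'|=2^{-j}$. By disjointness no pair occurs twice. We have $\#\cS_j\le2n^2$ for all $j\ge j_0$, so at most $\min(2^j,2n^2)$ different intervals occur in $\cS_j$. By H\"older's inequality,
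\[
\frac1n\sum_{(k,J')\in\cS_j}|z_k(J')|\le(2n)^{1-1/p}\min(2^j,2n^2)^{1/p}\,H2^{-j\alpha}.
\]
There are $O(\log 2n)$ values of $j\ge j_0$ with $2^j\le2n^2$. For these the right-hand side is monotone in $j$, hence at most $CH\max(n^{1-\alpha},n^{1+1/p-2\alpha})$. The remaining terms form a geometric series with sum at most $CHn^{1+1/p-2\alpha}$.
\end{proof}

We now allow arbitrary weights. It is important that the bound does not depend on the number of light particles.

\begin{proposition}\label{prop:heavy}
Let $\nu_t=\sum_ib_i\delta_{y_i(t)}$, $t\in[0,1]$, be probability measures on $\R$, given by finitely many continuous functions $y_i$ and constant weights $b_i$. If $W_p(\nu_s,\nu_t)\le H|s-t|^\alpha$ for all $s,t$, then for every integer $n\ge1$,
\[
\sum_{i\,:\,b_i\ge2/n}b_i|y_i(1)-y_i(0)|\le CHn^\zeta\log(2n).
\]
\end{proposition}

\begin{proof}
Let $z_k(t)$ be the mean of the quantile function of $\nu_t$ over $((k-1)/n,k/n)$. By Jensen's inequality, $\frac1n\sum_k|z_k(J)|^p\le H^p|J|^{\alpha p}$.

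Fix $t$ and order the particles by position. This assigns to them disjoint subintervals of $(0,1)$, of lengths $b_i$, on which the quantile function equals $y_i(t)$. If $b_i\ge2/n$, the $i$-th subinterval contains at least $m_i=\lfloor nb_i\rfloor-1\ge nb_i/3$ of the intervals $((k-1)/n,k/n)$. So Lemma~\ref{lm:equal} applies to the list which contains $m_i$ copies of $y_i$ for each such $i$.
\end{proof}

\section{Continuous representatives above the critical exponent}\label{sec:positive}

Let $\sfX$ and $F$ be as in Theorem~\ref{thm:positive}. We fix an open ball $K$, a $1$-Lipschitz function $\phi:\sfY\to[0,1]$, and a generic rational vector $\ba$ of length $m$. No constant below depends on $m$ or $\ba$.

\begin{lemma}\label{lm:step}
There is $\theta\in(0,1]$ with the following property. Let $C_0\ge1$ and $0<r\le1/(2C_0)$. Assume that $\sfd_{\ba}(\xx,\xx')\le C_0r$ and that the pairs $(x_i,x_i')$, $i\in I$, take at most $C_0r^{-d}$ values. Then $D_I(\xx,\xx')\le Cr^\theta$, where $C$ may depend on $C_0$.
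\end{lemma}

\begin{proof}
Join $x_i$ to $x_i'$ by a curve $x_i(t)$, $t\in[0,1]$, with Lipschitz constant at most $2\sfd(x_i,x_i')$. We use the same curve for equal pairs. The measures $\nu_t=\phi_\sharp F(\mu_{\xx(t)})$ satisfy $W_p(\nu_s,\nu_t)\le Cr^\alpha|s-t|^\alpha$.

Group the indices $1,\dots,m$ according to the value of $(x_i,x_i')$. The continuous function $t\mapsto\phi(\Phi_i(\xx(t)))$ depends only on the group of $i$. We apply Proposition~\ref{prop:heavy} with one particle for each group. The groups which meet $I$ and have weight less than $2/n$ have total weight at most $2C_0r^{-d}/n$. Therefore
\[
D_I(\xx,\xx')\le Cr^\alpha n^\zeta\log(2n)+2C_0r^{-d}/n .
\]
By \eqref{eq:zeta} there is $d'>d$ with $\alpha>d'\zeta$. Take $n=\lceil r^{-d'}\rceil$ and $\theta<\min(\alpha-d'\zeta,\,d'-d)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:positive}}]
We verify \eqref{eq:criterion} with exponent $\theta/2$. Put $\delta=\sfd_{\ba}(\xx,\xx')$. Since $D_I\le1$, we may assume that $\delta$ is positive and small. Choose $r=2^{-k_0}$ with $r\le\sqrt\delta<2r$, and let
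\[
I=\{i:x_i,x_i'\in K,\ \sfd(x_i,x_i')\le r\}.
\]
The other indices with $x_i,x_i'\in K$ have total weight at most $\delta/r\le4r$. So it suffices to show that $D_I(\xx,\xx')\le Cr^\theta$.

\uline{Successive quantizations.} Let $Z_k$ be a maximal $2^{-k}$-separated subset of $K$, so that $\#Z_k\le C2^{kd}$. Let $P_k:K\to Z_k$ move points by at most $2^{-k}$. Given $k_1>k_0$, we define $\xx^{k_1},\dots,\xx^{k_0}$ by
\[
x_i^{k_1}=P_{k_1}(x_i),\quad x_i^k=P_k(x_i^{k+1})\quad\text{for }i\in I,\qquad x_i^k=x_i\quad\text{for }i\notin I .
\]
Then $\sfd_{\ba}(\xx^k,\xx^{k+1})\le2^{-k}$. For $i\in I$, the pair $(x_i^k,x_i^{k+1})$ is determined by $x_i^{k+1}\in Z_{k+1}$. Lemma~\ref{lm:step} gives
\[
D_I(\xx^{k_0},\xx^{k_1})\le C\sum_{k\ge k_0}2^{-k\theta}\le Cr^\theta .
\]
The same bound holds for the configurations $\xx'^k$ built from $\xx'$.

\uline{The coarsest scale.} For $i\in I$, the points $x_i^{k_0}$ and $x_i'^{k_0}$ lie in $Z_{k_0}$ and are within $2r$ of $x_i$ and $x_i'$. They are thus within $5r$ of each other. By the assumption on the dimension, there are at most $Cr^{-d}$ such pairs. Also $\sfd_{\ba}(\xx^{k_0},\xx'^{k_0})\le\delta+4r\le8r$. So Lemma~\ref{lm:step} gives $D_I(\xx^{k_0},\xx'^{k_0})\le Cr^\theta$.

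Altogether $D_I(\xx^{k_1},\xx'^{k_1})\le Cr^\theta$, uniformly in $k_1$. We let $k_1\to\infty$ and use the continuity of the maps $\Phi_i$. Lemma~\ref{lm:criterion} concludes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:approx}}]
Let $\ff$ be the continuous representative. For each $\mu_0$, choose a bounded continuous $g:\sfX\to\R^k$ with $\|g-\ff(\cdot,\mu_0)\|_{L^p(\mu_0)}<\eps$. The function
\[
\mu\mapsto\|g-\ff(\cdot,\mu)\|_{L^p(\mu)}^p=\int|g(x)-y|^p\dd(\ii\times\ff(\cdot,\mu))_\sharp\mu
\]
is continuous, so the same inequality holds for $\mu$ near $\mu_0$. Take a locally finite partition of unity $(t_j)$ on $\cP_p(\sfX)$ subordinate to these neighbourhoods, with associated functions $g_j$. Set $\bg(x,\mu)=\sum_jt_j(\mu)g_j(x)$. By convexity, $\|\bg(\cdot,\mu)-\ff(\cdot,\mu)\|_{L^p(\mu)}<\eps$ for all $\mu$.

For compact $\sfX\subset\R^d$, every continuous map $\sfX\times\cP(\sfX)\to\R^k$ is a uniform limit of deep transformers \cite[Theorem 1]{FdHP}. This gives the last assertion.
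\end{proof}

\section{Sharpness}\label{sec:negative}

As in \cite[Example 5.7]{LS}, our maps depend on the distance from $\mu$ to a reference measure. The main difficulty is to obtain the H\"older bound for all nearby measures, including those with unequal weights or heavy atoms.

\subsection{Reduction to a local construction}

\begin{definition}\label{def:twist}
A \emph{sequence of twists of exponent $\alpha$} is given, for all large $n$, by a probability measure $\lambda_n$ on $[0,1/2]^d$, a radius $\rho_n>0$ with $\rho_n\to0$, a map $u_n:\R^d\to[0,1]$, and a continuous map $\bg_n:\R^d\times\bar B_n\to[0,1]$, where $\bar B_n=\{\mu\in\cP_p(\R^d):W_p(\mu,\lambda_n)\le\rho_n\}$. We require, with constants independent of $n$:
\begin{itemize}
\item[(a)] $u_n$ is $\alpha$-H\"older, and $\bg_n(\cdot,\mu)=u_n$ when $W_p(\mu,\lambda_n)=\rho_n$;
\item[(b)] $\mu\mapsto\bg_n(\cdot,\mu)_\sharp\mu$ is $\alpha$-H\"older on $\bar B_n$;
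\item[(c)] $\int|\bg_n(\cdot,\lambda_n)-u_n|\dd\lambda_n\ge c$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:glue}
If a sequence of twists of exponent $\alpha$ exists, then there is an $\alpha$-H\"older non-splitting map $F:\cP_p([0,1]^d)\to\cP_p([0,1])$ with no continuous transport representative.
\end{proposition}

\begin{proof}
Let $\sfX=[0,1]^d$. Along a subsequence, $\lambda_n\to\lambda$, and $u_n\to u$ uniformly on $[-1,1]^d$. For $k\ge1$, put $\eps_k=8^{-k}$ and choose $n_k$ with
\[
W_p(\lambda_{n_k},\lambda)+\rho_{n_k}+\|u_{n_k}-u\|_{L^\infty([-1,1]^d)}\le\eps_k/100 .
\]
Translate the $n_k$-th twist by $\eps_ke_1$, and denote the result by $\tilde\lambda_k,\tilde\rho_k,\tilde u_k,\tilde\bg_k$. Then
\[
|W_p(\tilde\lambda_k,\lambda)-\eps_k|\le\eps_k/100,\qquad\|\tilde u_k-u\|_{L^\infty(\sfX)}\le C\eps_k^\alpha .
\]
The open balls $U_k\subset\cP_p(\sfX)$ of centre $\tilde\lambda_k$ and radius $\eps_k/2$ are therefore disjoint and accumulate only at $\lambda$. Let $\chi_k(\mu)=\min\{1,(2-4W_p(\mu,\tilde\lambda_k)/\eps_k)_+\}$, and define
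\[
\ff(\cdot,\mu)=\begin{cases}
\tilde\bg_k(\cdot,\mu)&\text{if }W_p(\mu,\tilde\lambda_k)\le\tilde\rho_k,\\
u+\chi_k(\mu)(\tilde u_k-u)&\text{if }\tilde\rho_k<W_p(\mu,\tilde\lambda_k)<\eps_k/2,\\
u&\text{if }\mu\notin\bigcup_kU_k .
\end{cases}
\]
The map $F(\mu)=\ff(\cdot,\mu)_\sharp\mu$ is non-splitting.

\uline{$F$ is H\"older.} The second formula, used for all $\mu$, defines a transformation which is $\alpha$-H\"older uniformly in $k$. Indeed, it is uniformly $\alpha$-H\"older in $x$, and when $\mu$ moves by $\delta$ it changes by at most $C\min(1,\delta/\eps_k)\eps_k^\alpha\le C\delta^\alpha$.

Now suppose that a map with H\"older constant $A$ is modified on disjoint open sets, using maps which have constant $A$ on their closures and agree with it on their boundaries. Then the new map has constant $3A$. To see this, take two measures which do not lie in the same set, join them by a geodesic, and cut it where it first leaves the initial set and where it last enters the final one. We apply this remark first to the ball of radius $\tilde\rho_k$, and then to the family $(U_k)$.

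\uline{$F$ has no continuous representative.} The map $\ff$ is jointly continuous where $\mu\ne\lambda$, so $\gamma(\mu)=(\ii\times\ff(\cdot,\mu))_\sharp\mu$ is continuous there. Any representative agrees with $\ff$ on the dense set $\cE$. A continuous one would thus give a continuous extension of $\gamma$ to $\lambda$.

The translates of $\lambda$ by $3\eps_ke_1$ lie outside all the balls $U_j$, and $\int|y-u(x)|\dd\gamma(\mu)$ vanishes on them. By (c), the same integral is at least $c-C\eps_k^\alpha$ at $\mu=\tilde\lambda_k$. Both sequences converge to $\lambda$, so no continuous extension exists.
\end{proof}

\subsection{Simultaneous exchanges: the exponent $d/(d+1)$}

We send $N$ points of the cube to equally spaced points of a circle, rotate the circle, and fold it onto an interval. The map to the circle has to be very flat at these points. The construction is a finite version of Whitney's example \cite{Whitney}.

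\begin{lemma}\label{lm:flat}
Let $r=2^{-n}$ and $N=r^{-d}$. There are a set $K_n\subset[0,1/2]^d$ and a $C$-Lipschitz map $\pi_n:\R^d\to[0,1]$ which sends $K_n$ bijectively onto $\{0,1/N,\dots,(N-1)/N\}$, such that
\[
|\pi_n(x)-\pi_n(x')|\le C|x-x'|^{d+1}/r\qquad\text{for }x\in K_n,\ x'\in\R^d .
\]
The constant $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $v_0<\dots<v_{2^n-1}$ be the numbers $\sum_{j=1}^n\epsilon_j2^{-dj}$ with $\epsilon_j\in\{0,1\}$, and let $h_k=v_k-v_{k-1}$. For each $j\le n$ there are $2^{j-1}$ gaps created by the $j$-th digit, and each has length at most $2^{-dj}$. Hence
\[
\sum_k(rh_k)^{1/(d+1)}\le\sum_{j\le n}2^{(j-n)/(d+1)}\le C .
\]
So there is $c_0=c_0(d)>0$ such that the numbers $l_k=c_0\big(h_k+(rh_k)^{1/(d+1)}\big)$ have sum at most $1/2$. Set $t_0=0$ and $t_k=t_{k-1}+l_k$.

Let $\psi:\R\to\R$ be continuous, with $\psi(t_k)=v_k$, affine on the middle third of each $[t_{k-1},t_k]$, and locally constant elsewhere. It is $(3/c_0)$-Lipschitz. Suppose that the segment from a point $t_j$ to $t\in\R$ meets the middle third of $[t_{k-1},t_k]$. Then it contains at least a third of this interval. Summing over such $k$,
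\[
|\psi(t)-\psi(t_j)|\le\sum h_k\le\frac1r\sum\Big(\frac{l_k}{c_0}\Big)^{d+1}\le\frac1r\Big(\frac{3|t-t_j|}{c_0}\Big)^{d+1}.
\]
Take $K_n=\{t_0,\dots,t_{2^n-1}\}^d$ and $\pi_n(x)=\sum_{i=1}^d2^{i-1}\psi(x_i)$. On $K_n$, this map lists each expansion with $n$ digits in base $2^d$ exactly once.
\end{proof}

Let $\Theta(t)=\operatorname{dist}(t,\mathbb Z)$.

\begin{lemma}\label{lm:rotation}
Let $U$ be uniform on $[0,1]$, let $\xi$ be a real random variable on the same probability space, and let $\nu_s$ be the law of $\Theta(U+\xi+s)$. Then
\[
W_p(\nu_s,\nu_{s'})\le4\,\big\|\min(|s-s'|,|\xi|)\big\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Put $t=|s-s'|$ and $\xi'=\xi1_{\{|\xi|>t\}}$, and define $\nu'_s$ with $\xi'$ in place of $\xi$. Both $W_p(\nu_s,\nu'_s)$ and $W_p(\nu_{s'},\nu'_{s'})$ are at most $\|\min(t,|\xi|)\|_{L^p}$.

For a $1$-Lipschitz function $h$, let $H(v)=h(\Theta(v+s))-h(\Theta(v+s'))$. Then $|H|\le t$ and $\E H(U)=0$, so
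\[
\E H(U+\xi')=\E[H(U+\xi')-H(U)]\le2t\,\mathbb P(|\xi|>t).
\]
By duality, this bounds $W_1(\nu'_s,\nu'_{s'})$. Now \eqref{eq:interp} gives $W_p(\nu_s',\nu_{s'}')^p\le2t^p\,\mathbb P(|\xi|>t)\le2\|\min(t,|\xi|)\|_{L^p}^p$.
\end{proof}

\begin{proposition}\label{prop:parallel}
For every $p\ge1$ there is a sequence of twists of exponent $\alpha=d/(d+1)$.
\end{proposition}

\begin{proof}
Let $\lambda_n$ be uniform on $K_n$, let $\rho_n=r$ and $u_n=\Theta\circ\pi_n$, and set
\[
\bg_n(x,\mu)=\Theta\big(\pi_n(x)+s(\mu)\big),\qquad s(\mu)=\tfrac12\big(1-W_p(\mu,\lambda_n)/r\big).
\]
Property (a) is clear. Property (c) holds because $\bg_n(\cdot,\lambda_n)=\frac12-u_n$, so that the integral tends to $1/4$.

For (b), take $\mu,\mu'\in\bar B_n$ at distance $\delta$. Let $(X,X')$ be an optimal coupling of $\lambda_n$ and $\mu$. Let $V$ be independent of it and uniform on $[0,1]$. Then $U=\pi_n(X)+V/N$ is uniform on $[0,1]$, and by Lemma~\ref{lm:flat} the variable $\xi=\pi_n(X')-U$ satisfies
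\[
|\xi|\le r^d+C|X-X'|^{d+1}/r .
\]
Since $1-\alpha=1/(d+1)$ and $\|X-X'\|_{L^p}\le r$, we get $\||\xi|^{1-\alpha}\|_{L^p}\le Cr^\alpha$.

Put $t=|s(\mu)-s(\mu')|\le\delta/r$. Lemma~\ref{lm:rotation} and the inequality $\min(t,|\xi|)\le t^\alpha|\xi|^{1-\alpha}$ give
\[
W_p\big(\bg_n(\cdot,\mu)_\sharp\mu,\ \bg_n(\cdot,\mu')_\sharp\mu\big)\le C(tr)^\alpha\le C\delta^\alpha .
\]
Finally, $\bg_n(\cdot,\mu')$ is $C$-Lipschitz, so replacing $\mu$ by $\mu'$ in the second push-forward costs at most $C\delta$.
\end{proof}

\subsection{Single exchanges: the range $p<1+1/d$}

Here we swap the two halves of a row of $N$ particles by exchanging one pair at a time. If this is done in rounds which sweep the whole row, the errors due to unequal weights accumulate. We use instead the recursive Z-order on the square of pairs, so that exchanges which are close in time are also close in space. The speed is then adapted to $\mu$, in the spirit of the reparametrization of a curve by its $1/\alpha$-variation.

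\begin{proposition}\label{prop:serial}
If $p<1+1/d$ and $\alpha'<\alpha_*(d,p)$, there is a sequence of twists of exponent $\alpha'$.
\end{proposition}

\begin{proof}
In this range $1/2<\alpha_*=\frac{d(p+1)}{p(2d+1)}<1/p$. Fix $\alpha$ with $\max(\alpha',1/2)<\alpha<\alpha_*$, and set
\[
q=\frac1{\alpha p}\in(1,2),\qquad\beta=\frac1\alpha-1\in(0,1),\qquad\kappa=\beta+q-1=(p+1)q-2 .
\]
The inequality $\alpha<\alpha_*$ means that $\kappa>1/d$. Also $\alpha\kappa=1+1/p-2\alpha<1$.

Let $N=2^n$. The letters $I,J,K$ denote dyadic subintervals of $[0,1]$ of length at least $1/N$. Those of length $1/N$ are \emph{leaves}. We write $I^-,I^+$ for the left and right halves of $I$, and $\hat I$ for its parent. Constants do not depend on $n$ or on the measures.

\medskip
\uline{Step 1: nested cut-off functions.}
We attach a box $B_I\subset\R^d$ to each $I$, starting from $B_{[0,1]}=[0,1/2]^d$. To obtain $B_{I^\pm}$, cut $B_I$ into two halves, using the coordinate directions in cyclic order. Then shrink each half about its centre by the factor $2^{1/d-\kappa}<1$. All sides of $B_I$ are comparable to $|I|^\kappa$.

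Let $\psi_{[0,1]}=1$. For the other $I$, let $\psi_I:\R^d\to[0,1]$ be $C|I|^{-\kappa}$-Lipschitz, equal to $1$ on $B_I$, and zero outside the interior of the corresponding half of $B_{\hat I}$. Then $\psi_{\hat I}=1$ wherever $\psi_I>0$, and at each point at most one $\psi_I$ of a given generation is positive. The functions
\[
\varphi_I=\psi_I-\psi_{I^-}-\psi_{I^+}\qquad(\varphi_I=\psi_I\text{ if $I$ is a leaf})
\]
form a partition of unity.

Let $\lambda_n$ be uniform on the centres of the boxes of the leaves, and define
\[
\Delta_I(\mu)=W_1\big((\psi_I)_\sharp\mu,(\psi_I)_\sharp\lambda_n\big)\in[0,1].
\]
Since $\int\psi_I\dd\lambda_n=|I|$, we have
\begin{equation}\label{eq:Delta}
\Big|\int\psi_I\dd\mu-|I|\Big|\le\Delta_I\le\int\psi_I\dd\mu+|I| .
\end{equation}
Also $\sum_{|I|=\ell}|\psi_I(x)-\psi_I(x')|\le C\ell^{-\kappa}|x-x'|$. Integrating against an optimal plan gives
\begin{equation}\label{eq:DeltaLip}
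\sum_{|I|=\ell}|\Delta_I(\mu)-\Delta_I(\mu')|\le C\ell^{-\kappa}W_p(\mu,\mu').
\end{equation}

\medskip
\uline{Step 2: the order of the exchanges.}
Each $I$ has a position $y_I(s)$, which is initially its midpoint. Consider the pairs $Q=(I,J)$ with $I\subseteq[0,1/2]$, $J\subseteq[1/2,1]$ and $|I|=|J|$. The \emph{event} $Q$ occupies a unit interval of the parameter $s$. During it, $y_I$ increases by $|I|$ and $y_J$ decreases by $|I|$, both at constant speed, and nothing else moves.

For a pair of leaves, the \emph{window} $Q$ is just the event $Q$. Otherwise, the window $Q$ consists of the windows
\[
(I^+,J^-),\quad(I^+,J^+),\quad(I^-,J^-),\quad(I^-,J^+),
\]
in this order, followed by the event $Q$. We run the window $Q_0=([0,1/2],[1/2,1])$ on a parameter interval $[0,s_{\max}]$.

Call $I$ \emph{aligned} if all $y_K$, $K\subseteq I$, differ from their initial values by the same amount. We then view $I$ as a block of length $|I|$ centred at $y_I$. Suppose that at the start of the window $(I,J)$ both blocks are aligned, with $I$ immediately to the left of $J$. By induction on $|I|$, the four subwindows start in the same way and produce
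\[
I^-I^+J^-J^+\to I^-J^-I^+J^+\to I^-J^-J^+I^+\to J^-I^-J^+I^+\to J^-J^+I^-I^+ .
\]
After the final event, $I$ and $J$ are again aligned and have been swapped. The initial condition holds for $Q_0$, hence for every window. We deduce three facts.
\begin{itemize}
\item[(i)] During the window $(I,J)$, only the $y_K$ with $K\subseteq I$ or $K\subseteq J$ move. They all stay in one subinterval of $[0,1]$ of length $2|I|$.
\item[(ii)] At all times $|y_K-y_{\hat K}|\le4|K|$. This is clear if $\hat K=[0,1]$. Otherwise, either $\hat K$ is aligned, or we are in a window involving $\hat K$ and (i) applies.
\item[(iii)] The leaves always occupy their initial positions in some order, except while two neighbouring leaves are being exchanged.
\end{itemize}
We define $G_s:\R^d\to[0,1]$ by
\[
G_s=\sum_K\varphi_K\,y_K(s)=\frac12+\sum_{K\ne[0,1]}\psi_K\,\big(y_K(s)-y_{\hat K}(s)\big).
\]
By (ii) and $\alpha\kappa<1$, summing over the dyadic lengths $\ell$,
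\begin{equation}\label{eq:GHolder}
|G_s(x)-G_s(x')|\le C\sum_\ell\ell\min(1,\ell^{-\kappa}|x-x'|)\le C|x-x'|^\alpha .
\end{equation}

\medskip
\uline{Step 3: the oscillation in a window and in an event.}
Write $w_\mu(s,s')=W_p((G_s)_\sharp\mu,(G_{s'})_\sharp\mu)$. Let $s,s'$ lie in the window $(I,J)$, and let $\ell=|I|$. For a $1$-Lipschitz function $h$, the nesting of the $\psi_K$ gives the telescoping identity
\[
h\circ G_s=h(\tfrac12)+\sum_{K\ne[0,1]}H_{K,s}\circ\psi_K,\qquad
H_{K,s}(t)=h\big(y_{\hat K}+t(y_K-y_{\hat K})\big)-h(y_{\hat K}).
\]
By (ii), $H_{K,s}$ is $4|K|$-Lipschitz. By (i), $H_{K,s}=H_{K,s'}$ unless $K\subseteq I$ or $K\subseteq J$. Hence
\[
\Big|\int(h\circ G_s-h\circ G_{s'})\dd(\mu-\lambda_n)\Big|\le8\sum_{K\subseteq I\text{ or }K\subseteq J}|K|\Delta_K .
\]
By (iii), the integral of $h\circ G_s-h\circ G_{s'}$ against $\lambda_n$ is at most $CN^{-2}$ in absolute value. This bounds the $W_1$ distance between the two push-forwards of $\mu$. Since $|G_s-G_{s'}|\le2\ell$, inequality \eqref{eq:interp} yields
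\begin{equation}\label{eq:window}
w_\mu(s,s')^{1/\alpha}\le C\ell^{(p-1)q}\Big(N^{-2}+\sum_{K\subseteq I\text{ or }K\subseteq J}|K|\Delta_K\Big)^q .
\end{equation}
If $s,s'$ lie in the event $(I,J)$, then $G_s-G_{s'}=(s-s')\ell(\varphi_I-\varphi_J)$ and $|s-s'|\le1$. So in this case
\begin{equation}\label{eq:event}
w_\mu(s,s')^{1/\alpha}\le|s-s'|\,\ell^{1+\beta}\Big(\int(\varphi_I+\varphi_J)\dd\mu\Big)^q .
\end{equation}

\medskip
\uline{Step 4: durations adapted to $\mu$.}
For $I\ne[0,1]$ and a constant $M$ to be chosen, put
\[
\Sigma_I=\Delta_I+\Delta_{I^-}+\Delta_{I^+},\qquad
R_I=|I|^\beta\Delta_I^q+\sum_{K\subseteq I}\big(M|K|^\kappa\Sigma_K+|K|N^{-\kappa}\big),\qquad
S_I=R_I-R_{I^-}-R_{I^+}.
\]
For a leaf, the terms involving $I^\pm$ are omitted. We claim that, for a suitable $M$ and with $\ell=|I|$,
\begin{equation}\label{eq:slack}
S_I\ge c\,\ell^\beta\Sigma_I^q+\ell N^{-\kappa}.
\end{equation}
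This is clear for leaves. For the other intervals,
\[
S_I=\ell^\beta\big(\Delta_I^q-2^{-\beta}(\Delta_{I^-}^q+\Delta_{I^+}^q)\big)+M\ell^\kappa\Sigma_I+\ell N^{-\kappa},
\]
and \eqref{eq:Delta} gives $\Delta_{I^-}+\Delta_{I^+}\le\Delta_I+2\ell$. Fix $M_0\ge1$ with $(1+2/M_0)^q\le2^{\beta/2}$.
\begin{itemize}
\item If $\Delta_I\ge M_0\ell$, the first term is at least $(1-2^{-\beta/2})\ell^\beta\Delta_I^q$, and $\Sigma_I\le4\Delta_I$.
\item If $\Delta_I<M_0\ell$, then $\Sigma_I\le4M_0\ell$, so $\ell^\beta\Sigma_I^q\le(4M_0)^{q-1}\ell^\kappa\Sigma_I$. The first term is at least $-\ell^\beta\Sigma_I^q$, and it suffices to take $M=2(4M_0)^{q-1}$.
\end{itemize}
This proves \eqref{eq:slack}. In particular $R_I\ge R_{I^-}+R_{I^+}$.

We give the event $(I,J)$ the duration $|I|(S_I+S_J)>0$. By induction, the window $Q=(I,J)$ then has total duration
\[
\tau_Q(\mu)=|I|(R_I+R_J).
\]
Let $T_\mu:[0,s_{\max}]\to[0,\tau_{Q_0}(\mu)]$ be the resulting increasing homeomorphism, affine on each event. We prove that for all $\mu,\mu',s,s'$,
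\begin{align}
|T_\mu(s)-T_{\mu'}(s)|&\le Cn^2\,W_p(\mu,\mu'),\label{eq:TLip}\\
w_\mu(s,s')&\le Cn^2\,|T_\mu(s)-T_\mu(s')|^\alpha .\label{eq:THolder}
\end{align}

By \eqref{eq:DeltaLip} and $\Delta_I\le1$, the function $\ell^{1+\beta}\Delta_I^q$ of $\mu$ has Lipschitz constant at most $C\ell^{1+\beta-\kappa}=C\ell^{2-q}\le C$. Each generation in the sum defining $R_I$ is also $C$-Lipschitz, by \eqref{eq:DeltaLip}. So every $\tau_Q$ is $Cn$-Lipschitz. The time at which an event starts or ends is a sum of at most $Cn$ of the $\tau_Q$. This proves \eqref{eq:TLip}.

For \eqref{eq:THolder}, suppose first that $s,s'$ lie in the event $(I,J)$. By \eqref{eq:Delta}, we have $\int\varphi_I\dd\mu\le\Sigma_I$ if $I$ is not a leaf, and $\int\varphi_I\dd\mu\le\Sigma_I+1/N$ if it is. Since $N^{-\beta-q}=N^{-1-\kappa}$, in both cases \eqref{eq:slack} gives $\ell^\beta(\int\varphi_I\dd\mu)^q\le CS_I$. The same holds for $J$. So \eqref{eq:event} implies
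\[
w_\mu(s,s')^{1/\alpha}\le C|T_\mu(s)-T_\mu(s')| .
\]

Next let $[s,s']$ be a whole window $Q=(I,J)$. Split the bracket in \eqref{eq:window} into $N^{-2}$ and the contributions of each generation in $I$ and in $J$. There are at most $2n+1$ terms. As $(p-1)q<2$ and $N\ell\ge1$, the first satisfies
\[
\ell^{(p-1)q}N^{-2q}=(N\ell)^{(p-1)q}N^{-2-\kappa}\le\ell^2N^{-\kappa}\le\tau_Q .
\]
For the intervals $K\subseteq I$ of a given length $\ell'\le\ell$, Jensen's inequality and $\beta<1$ give
\[
\ell^{(p-1)q}\Big(\sum_K\ell'\Delta_K\Big)^q\le\ell^\beta\ell'\sum_K\Delta_K^q\le\ell\sum_K|K|^\beta\Delta_K^q\le\ell\sum_KR_K\le\ell R_I\le\tau_Q .
\]
The same holds for $J$. Hence $w_\mu(s,s')^{1/\alpha}\le Cn^q\tau_Q$, and so $w_\mu(s,s')\le Cn\tau_Q^\alpha$.

Finally, consider an arbitrary interval $[s,s']$. In each generation, at most two windows overlap it without being contained in it. It is therefore a union of at most $Cn$ consecutive pieces, each of which is a whole window or a part of an event. The triangle inequality gives \eqref{eq:THolder}.

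\medskip
\uline{Step 5: the twists.}
Set $\rho_n=\tau_{Q_0}(\lambda_n)=nN^{-\kappa}/2$. All the $\Delta_I$ vanish at $\lambda_n$, so $\tau_{Q_0}(\mu)\ge\rho_n$ for every $\mu$. For $\mu\in\bar B_n$ we can thus define $s(\mu)$ by
\[
T_\mu(s(\mu))=\rho_n-W_p(\mu,\lambda_n).
\]
This function is continuous. It vanishes when $W_p(\mu,\lambda_n)=\rho_n$, and $s(\lambda_n)=s_{\max}$. We take $u_n=G_0$ and $\bg_n(\cdot,\mu)=G_{s(\mu)}$.

Property (a) follows from \eqref{eq:GHolder}. Property (c) holds because every leaf has moved by $1/2$ at the end. For (b), let $\mu,\mu'\in\bar B_n$ be at distance $\delta$. By \eqref{eq:TLip}, we have $|T_\mu(s(\mu))-T_\mu(s(\mu'))|\le Cn^2\delta$. Then \eqref{eq:GHolder} and \eqref{eq:THolder} give
\[
W_p\big(\bg_n(\cdot,\mu)_\sharp\mu,\ \bg_n(\cdot,\mu')_\sharp\mu'\big)\le Cn^4\delta^\alpha\le C\delta^{\alpha'} .
\]
The last inequality holds because $\delta\le2\rho_n=n2^{-\kappa n}$ and $\alpha'<\alpha$.
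\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The first part is a case of Theorem~\ref{thm:positive}. For the second, note that an $\alpha$-H\"older map is H\"older with every smaller exponent. So Propositions~\ref{prop:glue}, \ref{prop:parallel} and~\ref{prop:serial} give the required map $F$ on $\cP_p([0,1]^d)$.

A general $\sfX$ contains a cube, which we may take to be $[0,1]^d$ after a similarity. Let $P$ be the nearest-point projection onto it. The map $\mu\mapsto F(P_\sharp\mu)$ is $\alpha$-H\"older and non-splitting. A continuous representative of it would restrict to one of $F$.
\end{proof}

\subsection{Where the Lipschitz assumption is needed}

\begin{remark}\label{rmk:infinite}
Let $\sfX$ be a separable Banach space of infinite dimension, and let $\alpha<1$. Choose $d$ with $d/(d+1)\ge\alpha$, and a bounded linear projection of $\sfX$ onto a subspace of dimension $d$. Composing the map of Theorem~\ref{thm:main}(2) with the push-forward by this projection gives an $\alpha$-H\"older non-splitting map on $\cP_p(\sfX)$ with no continuous representative.
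\end{remark}

\begin{example}\label{ex:pointwise}
Let $\omega$ be a concave nondecreasing modulus of continuity such that $\ell(t)=\omega(t)/t\to\infty$ as $t\to0$. The function $\ell$ is nonincreasing. On $\sfX=\sfY=[0,1]$, define
\[
\ff(x,\mu)=\min\{1,\ \ell(W_p(\mu,\delta_0))\,x\},\qquad\ff(\cdot,\delta_0)=0,\qquad F(\mu)=\ff(\cdot,\mu)_\sharp\mu .
\]

\uline{$F$ has modulus $4\omega$.} Let $w=W_p(\mu,\delta_0)\ge w'=W_p(\mu',\delta_0)>0$ and $t=W_p(\mu,\mu')$, so that $w-w'\le t\le2w$. An optimal coupling gives
\[
W_p(F(\mu),F(\mu'))\le\ell(w)t+(\ell(w')-\ell(w))w'\le\ell(w)t+\ell(w)(w-w')\le2\ell(t/2)\,t\le4\omega(t).
\]
If $\mu'=\delta_0$, the left-hand side is at most $\ell(w)w=\omega(t)$.

\uline{No representative is pointwise continuous on the supports.} Let $\mu_n=(1-m_n)\delta_0+m_n\delta_{1/n}$, where $m_n\in(0,1/2)$ is rational and so small that $\ell(W_p(\mu_n,\delta_0))\ge n$. Since $\mu_n\in\cE$, every representative takes the value $1$ at $(1/n,\mu_n)$. It takes the value $0$ at $(0,\delta_0)$, which is the limit of these points.
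\end{example}

\end{document}
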